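# Helicity-Flip Bremsstrahlung to All Orders and Background-Free Measurements of CP-Violating Form Factors in Polarized $e^+e^-$ Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

When the $e^-$ and $e^+$ polarizations are not equal and opposite, helicity-flip radiation gives CP-odd correlations in $e^+e^-\to\tau^+\tau^-$ and $t\bar t$ a CP-conserving background. It has been calculated to order $\alpha$ for two vector correlations. Using collinear factorization, we obtain it for every CP-odd observable and to all orders in $\alpha$. It vanishes for observables invariant under boosts along the beam, and no other continuous, azimuthally symmetric observable is free of it for all CP-conserving dynamics. The order-$\alpha$ term need not dominate, and the background need not be small at low energy. In a standard tensor correlation at 10.58 GeV it imitates ${\rm Im}\,d_\tau=5\times10^{-18}\,e\,$cm for 70% electron polarization. We give background-free replacements. For top pairs and for low-energy $\tau$ pairs they are also more sensitive than the correlations they replace.

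## 1 Introduction

Electric and weak dipole form factors of the $\tau$ lepton and the top quark are far too small to be seen in the standard model, so a measurable value would indicate new physics. They can be sought through CP-odd correlations among the decay products of pairs made in $e^+e^-$ collisions [1]. Longitudinal polarization enhances two vector correlations, $O_1$ and $O_2$, which measure the real and imaginary parts of the form factors [2,3]. The subject is again of practical interest. Belle II may reach a few times $10^{-20}\,e\,$cm [4], and it has been proposed to polarize its electron beam alone [5].

Such an initial state is not CP invariant. At lowest order this does no harm, because massless electrons annihilate only with positrons of opposite helicity. A hard collinear photon, however, flips the helicity with a probability that stays finite as $m_e\to0$ [6]. Like-helicity states then contribute and can imitate CP violation.

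Ananthanarayan and Rindani [7] calculated this effect to order $\alpha$ with the radiator of Falk and Sehgal [8]. They found no background to $O_1$, and one to $O_2$ that was negligible at the luminosities then planned. The calculation was applied to $\tau$ pairs at 500 and 800 GeV in Ref. [9], and later work has relied on its conclusion [10]. Radiative corrections to polarized $\tau$-pair production have recently been studied for the magnetic moment [11]. We know of no treatment of the CP-odd background beyond order $\alpha$.

The purpose of this note is to give that treatment and then to remove the background. We derive an all-order formula for an arbitrary observable and determine which observables have no background. The vanishing for $O_1$ turns out to hold to all orders. For $O_2$ we resum the leading photonic logarithms and find a term of order $\alpha^2\ln^2(s/m_e^2)$ that can exceed the order-$\alpha$ result. We also show that the smallness found in Ref. [7] at low energy is peculiar to $O_2$.

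The remedy is to use variables unaffected by longitudinal boosts. This idea comes from hadron colliders, where Schmidt and Peskin used a transverse-energy asymmetry [12] and Han and Li constructed boost-invariant CP-odd observables, including the difference of transverse momenta [13]. What is new here is that such variables cancel the helicity-flip background to all orders, that they are the only ones to do so in general, and the calculation of their sensitivity.

The all-order statements rest on collinear factorization [14,15], which we use and do not prove. They hold up to powers of $m_e$ and concern annihilation, as specified below. Signals and variances are computed at tree level.

## 2 Notation and Formalism

We consider
$$e^-e^+\to f\bar f+X,\qquad f\to A(q_-)+\dots,\qquad \bar f\to\bar A(q_+)+\dots,\tag{1}$$
with $f=\tau^-$ and $A=\pi^-,\rho^-$, or $f=t$ and $A=b$. Here $X$ is any radiation. The $z$ axis is the electron direction ${\bf n}$, and the correlations of Ref. [7], which uses the opposite axis, are
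$$O_1=({\bf q}_+\times{\bf q}_-)_z,\qquad O_2=q_{+z}+q_{-z}.\tag{2}$$

Let $\Phi$ be the observed configuration. The CP map $C$ sends $({\bf q}_+,{\bf q}_-)$ to $(-{\bf q}_-,-{\bf q}_+)$ and exchanges the decay channels if they differ. If $\Lambda_y$ is the boost of rapidity $y$ along ${\bf n}$, then
$$C\Lambda_y=\Lambda_{-y}C.\tag{3}$$
A CP-odd observable obeys $O\circ C=-O$, with any cuts included in $O$ as a factor. We write $\sigma[O]=\int O\,{\rm d}\sigma$, and $B[O]$ for its value when CP is conserved.

Collinear factorization states that, up to powers of $m_e$, a sufficiently inclusive cross section is a convolution of helicity-dependent parton densities with cross sections $\hat\sigma$ for massless partons. Its annihilation part is
$$\sigma[O]=\sum_{j=e^\mp}\sum_{\lambda=\pm}\int{\rm d}\xi_1{\rm d}\xi_2\,{\cal L}_{j\lambda}(\xi_1,\xi_2)\,\hat\sigma_{j\lambda}[O\circ\Lambda_y](\xi_1\xi_2s),\qquad y=\tfrac12\ln\frac{\xi_1}{\xi_2}.\tag{4}$$
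The electron beam supplies the parton $j$ with helicity $\lambda$ and momentum fraction $\xi_1$. The positron beam supplies its antiparticle with helicity $-\lambda$ and fraction $\xi_2$. The $\hat\sigma$ include wide-angle radiation, final-state radiation, their interference, all loops and the decays.

Equation (4) omits the channels $\gamma\gamma$ and $e\gamma$, and electron pairs of like charge or like helicity. These leave additional leptons in the final state, start at relative order $\alpha^2$, and do not occur among purely photonic corrections. They must be rejected or subtracted as separate reactions, and we make no claim about them.

### The background to all orders

Each partonic state in (4) is its own CP image. When CP is conserved, therefore, $\hat\sigma[G\circ C]=\hat\sigma[G]$ for every function $G$. With (3) this gives, for CP-odd $O$,
$$\hat\sigma_{j\lambda}[O\circ\Lambda_y]=\hat\sigma_{j\lambda}[O\circ C\circ\Lambda_{-y}]=-\hat\sigma_{j\lambda}[O\circ\Lambda_{-y}].\tag{5}$$
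Only the part of ${\cal L}$ antisymmetric in $\xi_1,\xi_2$ can contribute.

Let $D^j$ and $F^j$ be the densities of $j$ in an electron with the same and with the opposite helicity. By the C and P invariance of QED,
$${\cal L}_{j\lambda}=\tfrac14\big[D+F+\lambda P_e(D-F)\big](\xi_1)\;\big[D+F-\lambda P_{\bar e}(D-F)\big](\xi_2).\tag{6}$$
Its antisymmetric part is $\frac\lambda4(P_e+P_{\bar e})[D(\xi_1)F(\xi_2)-F(\xi_1)D(\xi_2)]$. The two terms contribute equally by (5), and we obtain
$$B[O]=-\frac{P_e+P_{\bar e}}2\sum_{j,\lambda}\lambda\int{\rm d}\xi_1{\rm d}\xi_2\,F^j(\xi_1)D^j(\xi_2)\,\hat\sigma_{j\lambda}[O\circ\Lambda_y].\tag{7}$$
This holds for every CP-odd observable and to all orders. The approximation of Ref. [7] is $j=e^-$, the Born $\hat\sigma$, and
$$D=\delta(1-\xi),\qquad F=\frac\alpha{2\pi}(1-\xi).\tag{8}$$

### Observables without background

If $O\circ\Lambda_y=O$ for all $y$, Eq. (5) reads $\hat\sigma[O]=-\hat\sigma[O]$, and every term of (4) vanishes. Hence
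$$O\circ\Lambda_y=O\ \text{ for all }y\quad\Longrightarrow\quad B[O]=0.\tag{9}$$
Equation (6) was not used. The result therefore also covers unequal beam energies and collinear beamstrahlung with any helicity dependence. It applies to $O_1$, whose background thus vanishes even in the presence of absorptive parts.

The converse holds already at order $\alpha$. Let $O$ be continuous and invariant under rotations about the beam, and let $P_e+P_{\bar e}\neq0$. Suppose that (7) with (8) vanishes for every CP-invariant $\hat\sigma$ allowed by energy-momentum conservation.

Take $\Psi$ in the interior of the physical region. For $\xi$ close enough to 1, uniformly on compact sets, $\Psi$ is also allowed at $\hat s=\xi s$. Set $\hat\sigma_{e^--}=0$, and concentrate $\hat\sigma_{e^-+}$ at this $\hat s$ on $\Psi$, $C\Psi$ and their azimuthal rotations. With $y=\frac12\ln\xi$ we get
$$0=O(\Lambda_y\Psi)+O(\Lambda_yC\Psi)=O(\Lambda_y\Psi)-O(\Lambda_{-y}\Psi).$$
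Any two nearby points of a boost orbit are $\Lambda_{\pm y}$ of their midpoint, so $O$ is locally constant on the orbit. The physical part of an orbit is an interval, because along it the visible mass is fixed and the visible energy is proportional to $\cosh(y+{\rm const})$. Thus $O$ is boost invariant.

Such observables are easily constructed. Let $y_\pm$ be the two rapidities and $Y=(y_++y_-)/2$. Since $Y\circ C=-Y$, the function $\tilde O(\Phi)=O(\Lambda_{-Y}\Phi)$ is CP odd and boost invariant for any CP-odd $O$. We shall use
$$\tilde O_2=(m_{T-}-m_{T+})\sinh\frac{y_--y_+}2,\qquad O_3=q_{T-}^2-q_{T+}^2,\tag{10}$$
where $m_T$ is the transverse mass.

The cuts must be invariant too, and this is compatible with a beam hole. As $|{\bf q}|\le\sqrt s/2$, the invariant cut $q_T>\frac12\sqrt s\sin\theta_0$ keeps a particle more than $\theta_0$ away from the beam.

### The background to $O_2$

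Without cuts, $O_2\circ\Lambda_y=O_2\cosh y+(E_++E_-)\sinh y$, and the first term averages to zero. Define ${\cal E}_\lambda=\hat\sigma_{e^-\lambda}[E_++E_-]$. A rotation by $\pi$ shows that the same quantity for $j=e^+$ is ${\cal E}_{-\lambda}$. Inserting $\sinh y=(\xi_1-\xi_2)/(2\sqrt{\xi_1\xi_2})$ in (7) gives
$$B[O_2]=\frac{P_e+P_{\bar e}}4\int\frac{{\rm d}\xi}{\sqrt\xi}\,K(\xi)\,[{\cal E}_+-{\cal E}_-](\xi s),\qquad K=K^{e^-}-K^{e^+}.\tag{11}$$
In terms of Mellin moments $G(N)=\int_0^1{\rm d}\xi\,\xi^{N-1}G(\xi)$,
$$K^j(N)=F^j(N)D^j(N+1)-F^j(N+1)D^j(N).\tag{12}$$
The term $K^{e^+}$ starts at order $\alpha^4$.

Put $L=\ln(\mu^2/m_e^2)$, with $\mu$ the hard scale. Photonic evolution conserves helicity. In leading logarithms it multiplies both densities in (8) by $\exp[\alpha Lp(N)/2\pi]$, where $p(N)=\frac32-S_1(N-1)-S_1(N+1)$ and $S_1$ is the harmonic sum. The photonic terms $\alpha(\alpha L)^n$ therefore sum to
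$$K_\gamma(N)=\frac\alpha\pi\,\frac{\exp\{\frac{\alpha L}{2\pi}[p(N)+p(N+1)]\}}{N(N+1)(N+2)}.\tag{13}$$

The chain $e\to\gamma\to e$ also reverses helicity. The kernels for equal and opposite helicities are $1/\xi$ and $(1-\xi)^2/\xi$ in the first step, and $\xi^2$ and $(1-\xi)^2$ in the second. The two reversing paths have total moment $4/[(N-1)N(N+1)(N+2)]$. They add $(\alpha L/2\pi)^2(1-\xi)^3/3\xi$ to $F$, a density already given in Ref. [16]. From (12),
$$K(\xi)=\frac\alpha{2\pi}(1-\xi)^2\left[1+\frac{\alpha L^2}{2\pi}\frac{(1-\xi)^2}{3\xi}+O(\alpha L,\ \alpha^2L^3)\right].\tag{14}$$
Since $\alpha L^2/2\pi$ is of order one, the second term is not a small correction at small $\xi$.

### Signals and variances

We now ask what sensitivity the observables (10) retain. Write the vertices of $i=\gamma,Z$ as $\gamma^\mu(V^i+A^i\gamma_5)$, with $V^\gamma$ the charge, and normalize the dipole form factors $d^i$ as in Refs. [1,4]. For electron helicity $\lambda$ define
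$$(v,a,d)=\frac1{e^2}\sum_i\frac{\hat s\,(V_e^i+\lambda A_e^i)}{\hat s-m_i^2+{\rm i}m_i\Gamma_i}\,\big(V_f^i,\ A_f^i,\ -\sqrt{\hat s}\,d^i\big).\tag{15}$$
For $\tau$ production by a photon, $v=1$, $a=0$ and $d=\sqrt{\hat s}\,d_\tau/e$.

Let $x=1/\gamma=2m_f/\sqrt{\hat s}$ and $\beta^2=1-x^2$. Let ${\bf k}$ be the direction of $f$, with $c={\bf k}\cdot{\bf n}$, $s_\theta^2=1-c^2$ and ${\bf n}_\perp={\bf n}-c{\bf k}$. Reducing the vertex to two-component spinors, the pair is in the spin state $(S+{\bf T}\cdot\boldsymbol\sigma_-)|{\rm singlet}\rangle$, with
$${\bf T}=v\,[{\bf e}-(1-x)({\bf e}\cdot{\bf k}){\bf k}]+{\rm i}\beta a\,{\bf k}\times{\bf e},\qquad S={\rm i}\beta d\;{\bf e}\cdot{\bf k}.\tag{16}$$
Here $2e_ie_j^*=\delta_{ij}-n_in_j-{\rm i}\lambda\epsilon_{ijk}n_k$. For photon exchange this reproduces Eqs. (38)–(41) of Ref. [4].

To first order in $d$ the rate is
$$|{\bf T}|^2=|v|^2(1-\tfrac12\beta^2s_\theta^2)+\tfrac12\beta^2|a|^2(1+c^2)+2\lambda\beta c\,{\rm Re}\,va^*.$$
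Denoting the average over $c$ by a bar, we put ${\cal N}=3\overline{|{\bf T}|^2}=(2+x^2)|v|^2+2\beta^2|a|^2$. The unnormalized polarizations of $f$ and $\bar f$ are ${\bf b}\pm\boldsymbol\Delta$, with ${\bf b}={\rm i}{\bf T}\times{\bf T}^*$ and $\boldsymbol\Delta=2\,{\rm Re}\,S^*{\bf T}$. Their correlation is
$$\delta_{ij}|{\bf T}|^2-2\,{\rm Re}\,T_iT_j^*+\epsilon_{ijk}G_k,\qquad{\bf G}=-2\,{\rm Im}\,S^*{\bf T}.$$

Our observables are even under reflection in the production plane. Only the following components then matter, with $I_v={\rm Im}\,dv^*$ and $I_a={\rm Im}\,da^*$:
$$\begin{aligned}
{\bf b}&=\beta\,{\rm Re}\,va^*\,[(1+c^2){\bf k}+xc\,{\bf n}_\perp]+\lambda[(|v|^2+\beta^2|a|^2)c\,{\bf k}+x|v|^2{\bf n}_\perp],\\
\boldsymbol\Delta&=-\beta I_v(xs_\theta^2{\bf k}-c\,{\bf n}_\perp)+\lambda\beta^2I_a{\bf n}_\perp,\\
{\bf G}&=-\beta(\lambda I_v+\beta cI_a)\,{\bf k}\times{\bf n}.
\end{aligned}\tag{17}$$

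In the rest frame of $f$ the daughter has energy $E^*$, momentum $q^*\boldsymbol\nu$ and distribution $1+\kappa\,\boldsymbol\sigma\cdot\boldsymbol\nu$, where $\kappa_\pi=1$. Define
$$U=\gamma^2\beta^2s_\theta^2,\qquad W=\gamma^2\beta^2c^2,\qquad{\bf h}=\gamma c\,{\bf k}+{\bf n}_\perp,\qquad{\bf w}=\gamma s_\theta^2{\bf k}-c\,{\bf n}_\perp.$$
Boosting and averaging over $\boldsymbol\nu$ gives
$$\begin{aligned}
\langle q_z\rangle&=E^*\gamma\beta c+\tfrac13\kappa q^*\,{\bf h}\cdot\boldsymbol\sigma,\\
\langle q_z^2\rangle&=E^{*2}W+\tfrac13q^{*2}(1+W)+\tfrac23\kappa E^*q^*\gamma\beta c\;{\bf h}\cdot\boldsymbol\sigma,\\
\langle q_T^2\rangle&=E^{*2}U+\tfrac13q^{*2}(2+U)+\tfrac23\kappa E^*q^*\gamma\beta\;{\bf w}\cdot\boldsymbol\sigma.
\end{aligned}\tag{18}$$
For $\bar f$ one reverses ${\bf k}$ and $\kappa$.

The same averaging gives, apart from colour,
$${\cal E}_\lambda=\frac{8\pi\alpha^2\beta\gamma}{3\hat s}\left[E^*{\cal N}+\tfrac43\kappa q^*\beta^2\,{\rm Re}\,va^*\right].$$
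With this and the first term of (14), Eq. (11) reproduces Eq. (12) of Ref. [7], once the axis is reversed and the vertices there are read in our convention.

From (17), ${\bf h}\cdot\boldsymbol\Delta=\lambda\beta^2s_\theta^2I_a$ and ${\bf w}\cdot\boldsymbol\Delta=-\beta s_\theta^2(I_v+\lambda\beta cI_a)$. With $O_L=q_{-z}^2-q_{+z}^2$, the signals are
$$\langle O_2\rangle=\frac43\lambda\kappa q^*\beta^2\frac{I_a}{\cal N},\qquad\langle O_3\rangle=-\frac83\kappa E^*q^*\gamma\beta^2\frac{I_v}{\cal N},\qquad\langle O_L\rangle=0.\tag{19}$$
The first agrees with Ref. [2]. Unlike $O_2$, the observable $O_3$ needs no axial coupling. Measured at two polarizations, it gives two combinations of ${\rm Im}\,d^\gamma$ and ${\rm Im}\,d^Z$.

For the variances we take a massless daughter and units $q^*=E^*=1$. In the frame where $f$ has no longitudinal motion, $q_T^2=(\sqrt{1+U}+\sqrt U\nu_1)^2-\nu_3^2$. Hence
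$$\langle q_T^4\rangle=\tfrac8{15}+\tfrac{16}5U(1+U)+\tfrac{16}{15}\kappa(1+2U)\gamma\beta\,{\bf w}\cdot\boldsymbol\sigma.$$
We also need ${\bf h}^2=1+W$, ${\bf w}^2=s_\theta^2(1+U)$ and $2|{\bf h}\cdot{\bf T}|^2=\beta^2s_\theta^2|a|^2$. Up to terms odd in $c$,
$$2|{\bf w}\cdot{\bf T}|^2=s_\theta^2(|v|^2+\beta^2c^2|a|^2),\qquad\gamma\beta\,{\bf w}\cdot{\bf b}=U(1+\beta^2c^2)\,{\rm Re}\,va^*.$$
The cross terms between the two daughters follow from (18) and the spin correlation. The results are
$$\langle O_2^2\rangle=\frac2{3\cal N}\;\overline{(3-\kappa^2)(1+W)|{\bf T}|^2+\kappa^2\beta^2s_\theta^2|a|^2},\tag{20}$$
$$\begin{aligned}
\langle O_3^2\rangle=\frac8{15\cal N}\Big\{&\overline{(1+16U+16U^2)|{\bf T}|^2}+2\kappa\,{\rm Re}\,va^*\;\overline{U(1+2U)(1+\beta^2c^2)}\\
&-5\kappa^2\,\overline{U[(1+U)|{\bf T}|^2-|v|^2-\beta^2c^2|a|^2]}\Big\}.
\end{aligned}\tag{21}$$
For the $\pi\pi$ channel with photon exchange, restoring units,
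$$\langle O_3^2\rangle=\frac{s^2\,(352+372x^2-610x^4-9x^6)}{50400\,(2+x^2)}.\tag{22}$$

### The tensor correlation

A standard probe of ${\rm Im}\,d_\tau$ is the tensor $Q^{ij}$ of Ref. [1], given in Eq. (47) of Ref. [4]. Its beam component is
$$Q_{33}=\tfrac23(O_3-2O_L).\tag{23}$$
By (19) its whole signal lies in $O_3$, and by (9) its whole background lies in $O_L$. We evaluate that background for photon exchange.

The CP-even part of $O_L\circ\Lambda_y$ is $(E_-q_{-z}-E_+q_{+z})\sinh2y$. The spin-dependent part of $\langle Eq_z\rangle$ is
$$\tfrac13\kappa E^*q^*(\gamma\,{\bf h}\cdot{\bf b}+\gamma^2\beta^2c\;{\bf k}\cdot{\bf b})=\tfrac13\lambda\kappa E^*q^*(1+2W),$$
and the rest is odd in $c$. Since $\overline{1+2W}=\gamma^2{\cal N}/3$, the normalized mean is $\lambda\kappa E^*q^*\gamma^2/3$. It is odd in $\lambda$, so the two helicities add in (7).

Now use (8), $\sinh2y=-(1-\xi^2)/2\xi$ and $\hat\sigma\propto\beta{\cal N}/\hat s$. With $x$ and $\beta$ taken at the full energy and $\bar P=(P_e+P_{\bar e})/(1-P_eP_{\bar e})$,
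$$\langle O_L\rangle_{\rm SM}=\bar P\,\frac\alpha{2\pi}\,\frac{2\kappa E^*q^*J}{3x^2\beta(2+x^2)},\qquad J=\int_{x^2}^1\frac{{\rm d}\xi}\xi(1-\xi)^2(1+\xi)\Big(2+\frac{x^2}\xi\Big)\sqrt{1-\frac{x^2}\xi}.$$
Taking the square root as the variable makes the integrand rational, and
$$J=\left(4+\tfrac32x^4-\tfrac12x^6\right){\rm artanh}\,\beta-\tfrac16\beta\,(34-7x^2+3x^4).\tag{24}$$
Near threshold $J\simeq32\beta^7/35$. Equating $-2\langle O_L\rangle_{\rm SM}$ to the signal in (19), we find that $Q_{33}$ returns the spurious value
$${\rm Im}\,d_\tau^{\rm fake}=\bar P\,\frac\alpha{2\pi}\,\frac J{2\beta^3}\,\frac e{2m_\tau}.\tag{25}$$
It does not depend on the decay channel and involves no parity violation in production.

Dropping $O_L$ also lowers the variance. For $\pi\pi$, the spin-independent moments are
$$\langle q_z^4\rangle=\tfrac15(1+12W+16W^2),\qquad\langle q_z^2q_T^2\rangle=\tfrac2{15}(1+3U+6W+24UW).$$
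Single-spin terms are odd in $c$, while ${\bf h}\cdot{\bf T}=0$ and ${\bf h}\cdot{\bf w}=cU$. We obtain
$$\langle(O_3-2O_L)^2\rangle-\langle O_3^2\rangle=\frac8{15\cal N}\;\overline{[8+2U+52W+44W(W-U)]\,|{\bf T}|^2}.\tag{26}$$
This is positive at every energy, because $2|{\bf T}|^2=1+x^2+\beta^2c^2$, $\overline{c^2(2c^2-1)}=\frac1{15}$ and $\overline{c^4(2c^2-1)}=\frac3{35}$. In this channel $O_3$ thus has the signal of $\frac32Q_{33}$, a smaller variance and no background.

### The $Z$ peak

Here $|v|\ll|a|$, and $\tilde O_2$ is the appropriate observable. We expand in $x$ for a massless daughter. Its momentum is $zE_0{\bf k}$ plus a kick of order $q^*$ perpendicular to ${\bf k}$, where $E_0=2\gamma q^*$ and $z=(1+\boldsymbol\nu\cdot{\bf k})/2$. Let $\bar z$ be the corresponding fraction for $\bar f$.

At zeroth order $\tilde O_2=O_2=E_0(z-\bar z)c$, so the two variances agree. This term gives no signal, because ${\bf k}\cdot\boldsymbol\Delta$ is even in $c$.

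The component $r$ of the kick along ${\bf n}_\perp$ shifts $q_{T-}$ by $-cr$ and $y_-$ by $r/(zE_0s_\theta)$. Therefore
$$\delta\tilde O_2=\frac r{s_\theta}\left[-c^2+\frac12\Big(1-\frac{\bar z}z\Big)\right].$$
The expansion fails only for $\sqrt z\,s_\theta\lesssim x$. That region has measure $O(x^2\ln x)$ and $\tilde O_2\sim E_0$ in it, so its contribution is subleading.

The decay averages are
$$\langle r\rangle=\tfrac13\kappa q^*\sigma_-^r,\qquad\langle r/z\rangle=\kappa q^*\sigma_-^r,\qquad\langle\bar z\rangle=\tfrac12+\tfrac16\kappa\sigma_+^k,$$
where the superscripts denote components along ${\bf n}_\perp$ and ${\bf k}$. They give
$$\langle\delta\tilde O_2\rangle=-\frac{\kappa q^*}{12s_\theta}\left[(1+4c^2)\sigma_-^r+\kappa\,\sigma_-^r\sigma_+^k\right].$$
By (17), the CP-odd parts of $\sigma_-^r$ and $\sigma_-^r\sigma_+^k$ are $s_\theta(cI_v+\lambda I_a)$ and $s_\theta(\lambda I_v+cI_a)$. Averaging over $c$ and adding the equal contribution of $\bar f$ gives, to leading order in $x$,
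$$\langle\tilde O_2\rangle=-\lambda\kappa q^*\,\frac{7I_a+3\kappa I_v}{6\cal N},\qquad\frac{\langle\tilde O_2\rangle}{\langle O_2\rangle}=-\frac78-\frac{3\kappa I_v}{8I_a}.\tag{27}$$

## 3 Numerical Results

The numbers below are direct evaluations of the formulas above, without cuts or detector effects. We take $m_\tau=1.777$ GeV, $m_t=175$ GeV, $m_W=80.4$ GeV, $m_Z=91.19$ GeV and $\sin^2\theta_W=0.23$.

Table 1 gives the spurious moment (25) at the three low energies of Ref. [7]. At 10.58 GeV with $P_e=0.7$ and $P_{\bar e}=0$ it is $4.9\times10^{-18}\,e\,$cm. The $4.5\times10^{10}$ pairs assumed in Ref. [4] contain $5.3\times10^8$ $\pi\pi$ events. By (19), (22) and (26), the statistical errors in this channel are $3.0\times10^{-19}\,e\,$cm for $Q_{33}$ and $2.1\times10^{-19}\,e\,$cm for $O_3$.

The background to $Q_{33}$ is thus a shift of about 16 standard deviations in one channel. It is reduced by cuts against hard photons, and it cancels if equal luminosities with opposite polarizations are added. With $O_3$ it is absent from each sample separately.

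At these energies $O_3$ is also much more sensitive than $O_2$. With $2\times10^7$ pairs at 10.58 GeV, the $\pi\pi$ channel alone gives $1\times10^{-17}\,e\,$cm, against the $5\times10^{-16}\,e\,$cm quoted for $O_2$ in Ref. [2].

On the $Z$ peak $I_v/I_a=-0.08$. By (27), $\tilde O_2$ keeps about 85% of the sensitivity of $O_2$ in the $\pi\pi$ channel.

For $\tau$ pairs at 500 GeV, the order-$\alpha$ background of Ref. [9] is about 0.6 GeV in the $\rho\rho$ channel, for $P_e=-0.8$ and $P_{\bar e}=0$. It was compared there with the single-event spread of 50 GeV, but the error of the mean for 500 fb$^{-1}$ is only about 0.4 GeV. Moreover, at the radiative return to the $Z$, $\xi=0.033$, the second term in (14) is 6 to 8 times the first for $\mu$ between $m_Z$ and $\sqrt s$. Order $\alpha$ is therefore inadequate unless these events or the extra electrons are vetoed.

For top pairs at 500 GeV the same ratio is below 0.16, so the estimate of Ref. [7] stands. The observable $O_3$ is nevertheless the better one. Table 2 uses $\kappa=-0.41$ and $q^*=69.0$ GeV. It shows a gain in sensitivity of 2.3 to 2.9, and it reproduces the spread of 64.5 GeV quoted for $O_2$ in Ref. [7].

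## 4 Conclusions

Within collinear factorization, Eq. (7) gives the helicity-flip background in $e^+e^-$ annihilation for any CP-odd observable and to all orders. Invariance under longitudinal boosts is sufficient to cancel it, and is necessary if the cancellation is to hold for arbitrary CP-conserving dynamics.

The background cannot be neglected in general. It has an $\alpha^2L^2$ term that dominates at the radiative return at 500 GeV, and in $Q_{33}$ it far exceeds the statistical error expected at a polarized Belle II. The set $O_1$, $\tilde O_2$, $O_3$ needs no subtraction. It gains sensitivity over $O_2$ at low energy and for top pairs, and loses little on the $Z$ peak.

These simple observables do not reach the statistical precision of the optimal laboratory-frame observables of Ref. [4], whose background follows from (7) but has not been evaluated here. We have not determined the best invariant observable. Where the pair momentum can be reconstructed, any CP-odd observable evaluated in the longitudinal rest frame of the pair is covered by (9).

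## Tables

**Table 1:** Spurious ${\rm Im}\,d_\tau$ from $Q_{33}$ for continuum photon exchange. The corresponding value for $O_3$ is zero.

| $\sqrt s$ (GeV) | $J/2\beta^3$ | ${\rm Im}\,d_\tau^{\rm fake}/\bar P$ ($e\,$cm) |
|---|---|---|
| 3.67 | 0.0018 | $1.2\times10^{-20}$ |
| 4.25 | 0.050 | $3.2\times10^{-19}$ |
| 10.58 | 1.10 | $7.1\times10^{-18}$ |

**Table 2:** Top pairs at $\sqrt s=500$ GeV. The gain is the ratio of the statistical errors on ${\rm Im}\,d$ from $O_2$ and from $O_3$, at fixed electron helicity.

| $\lambda$ | $v$ | $a$ | $\sqrt{\langle O_2^2\rangle}$ (GeV) | $\sqrt{\langle O_3^2\rangle}$ (GeV$^2$) | Gain |
|---|---|---|---|---|---|
| $-$ | $-0.819$ | $0.394$ | 64.5 | $9.15\times10^3$ | 2.9 |
| $+$ | $-0.537$ | $-0.336$ | 64.6 | $8.69\times10^3$ | 2.3 |
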